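# A short proof of the optimal rates for CVaR and χ² distributionally robust optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levy, Carmon, Duchi and Sidford proved that the CVaR and χ²-penalized risks of a convex loss can be minimized with $\tilde O(M/\epsilon^2)$ stochastic gradients, where $M$ is the uncertainty level. Their proof analyzes the bias and variance of a multilevel Monte Carlo estimator. We give a one-page proof that uses neither estimate and removes the logarithmic factors. Ordinary stochastic gradient descent on the dual problem already attains the rate, because its sample weights telescope. The same inequality gives a short proof of the theorem for the original estimator. With one further lemma, the method improves the rate for the χ²-constrained risk from $\tilde O(\rho/\epsilon^3)$ to $O((1+\rho)/\epsilon^2)$, closing a gap left open by Levy et al.

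## 1. Introduction

### Setting

We use the assumptions of Levy et al. [1]. The set $X\subset\mathbb R^d$ is closed and convex, with diameter at most $R$. The loss $\ell(x;s)\in[0,B]$ is convex and $G$-Lipschitz in $x$. An oracle call at $x$ draws a fresh sample $S\sim P$ and returns $\ell(x;S)$ and a subgradient $\nabla\ell(x;S)$ of norm at most $G$. The distribution $P$ is arbitrary.

Let $W=W(S)$ range over densities, meaning $W\ge0$ and $\mathbb EW=1$. The objective $L$ is one of the following.

- **CVaR** at level $\alpha\in(0,1]$: $L(x)=\sup\{\mathbb E[W\ell(x;S)]:W\le1/\alpha\}$. Put $M=1/\alpha$.
- **χ² penalty** $\lambda>0$: $L(x)=\sup_W\mathbb E[W\ell(x;S)-\frac\lambda2(W-1)^2]$. Put $M=1+B/\lambda$.
- **χ² constraint** $\rho>0$: $L(x)=\sup\{\mathbb E[W\ell(x;S)]:\frac12\mathbb E(W-1)^2\le\rho\}$.

Each is convex and takes values in $[0,B]$. The *error* of a random point $\bar x$ is $\mathbb EL(\bar x)-\min_XL$. A bar denotes an average over $t=1,\dots,T$, and $\Pi$ denotes Euclidean projection.

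### Previous results

The main theorem of [1], its Theorem 2, concerns CVaR and the χ² penalty. For $\epsilon\in(0,B)$, stochastic gradient descent with a multilevel Monte Carlo (MLMC) estimator reaches error $\epsilon$ using, with high probability,

$$O\Big(\frac{M(GR+B)^2}{\epsilon^2}\log^2\frac{MB^2}{\epsilon^2}\Big)\tag{1}$$

oracle calls. When $B\asymp GR$ this is optimal up to the logarithms [1, Theorem 3]. The proof of (1) has four parts:

1. a bias bound for mini-batch CVaR, using Beta order statistics and sums of binomial tails;
2. a separate bias bound for the penalty, using the Efron–Stein inequality;
3. a second-moment bound for the MLMC estimator, a variant of that of Blanchet and Glynn [2];
4. a concentration bound for the random number of oracle calls.

I know of no simpler proof in the literature. Later work that needs this rate uses the same estimator [3]. The published analyses of the much simpler dual stochastic gradient method that I know give complexity of order $M^2/\epsilon^2$ ([1, Appendix A.3], [4], [5]).

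For the χ² constraint, [1, Theorem 4] gives $\tilde O\big((GR+B)^2(1+\rho B/\epsilon)/\epsilon^2\big)$. (The statement there prints $(GR)^2$ where its proof gives $(GR)^2+B^2$.) Duchi and Namkoong [6] prove a lower bound of order $\rho/\epsilon^2$, and [1] poses the gap as an open problem.

### What is new

**Theorem A.** For CVaR and the χ² penalty, and every $T\ge1$, the dual stochastic gradient method (2) below makes exactly $T$ oracle calls and has error at most

$$(GR+B)\sqrt{2M/T}.$$

Hence $\lceil 2M(GR+B)^2/\epsilon^2\rceil$ calls suffice for error $\epsilon$.

This is the guarantee (1) under the same hypotheses, with no logarithms, an explicit constant and a deterministic cost. Section 2 is the entire proof, and it needs none of the four parts above.

Theorem 2 of [1] is worded for the MLMC method. **Theorem B** (Section 3) proves it in that form too. There, one application of the inequality behind Theorem A replaces both bias analyses.

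**Theorem C.** For the χ² constraint, and every $T\ge1$, the method (7) below makes exactly $T$ oracle calls and has error at most

$$\frac{2(1+\sqrt{2\rho})\,GR+14\sqrt\rho\,B}{\sqrt T}.$$

Hence $O((1+\rho)(GR+B)^2/\epsilon^2)$ calls suffice for error $\epsilon$.

Theorems A and C improve all three headline upper bounds of [1, Table 1] to the order of the lower bounds listed there. No result of [1] is used in our proofs. We do not reprove the lower bounds or the separate mini-batch guarantees of [1, Theorem 1].

### Ideas taken from elsewhere

The dual formula is due to Rockafellar and Uryasev [7] and to Ben-Tal and Teboulle [8]. The observation that a bounded threshold controls the sum of its own increments underlies adaptive conformal inference [9, 10] and dual methods for online allocation [11]. For the scalar CVaR threshold problem, an $O(\sqrt{T/\alpha})$ regret bound appears in [12, Theorem B.1]. Our point is that telescoping the threshold also bounds the gradients in $x$. Further credits appear where the ideas are used.

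## 2. Proof of Theorem A

### Two standard facts

**Fact 1 (projected gradient steps [13]).** Let $K$ be closed and convex, and let $u,u_1\in K$ with $\|u_1-u\|\le a$. Let $H>0$ and $u_{t+1}=\Pi_K(u_t-\frac aHv_t)$ for arbitrary vectors $v_t$. Then

$$\sum_{t=1}^T\langle v_t,u_t-u\rangle\le\frac{aH}2+\frac a{2H}\sum_{t=1}^T\|v_t\|^2 .$$

In particular, the left side is at most $aH$ when $\sum_t\|v_t\|^2\le H^2$.

*Proof.* Sum the inequalities $\|u_{t+1}-u\|^2\le\|u_t-u\|^2-\frac{2a}H\langle v_t,u_t-u\rangle+\frac{a^2}{H^2}\|v_t\|^2$. ∎

For CVaR, let $\psi=0$ on $[0,1/\alpha]$ and $\psi=\infty$ elsewhere. For the penalty, let $\psi(w)=\frac\lambda2(w-1)^2$. In both cases $L(x)=\sup_W\mathbb E[W\ell(x;S)-\psi(W)]$. Define

$$f(x,\eta;s)=\max_{w\ge0}\{w\,\ell(x;s)+\eta(1-w)-\psi(w)\}.$$

The maximum is attained at $w=\omega(\ell(x;s)-\eta)$, where

$$\omega(u)=\alpha^{-1}\mathbf 1\{u>0\}\quad\text{(CVaR)},\qquad \omega(u)=(1+u/\lambda)_+\quad\text{(penalty)}.$$

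**Fact 2 (dual formula).** $L(x)\le\mathbb Ef(x,\eta;S)$ for all $\eta\in\mathbb R$, with equality for some $\eta\in[0,B]$.

*Proof.* For the inequality, put $w=W(s)$ and take expectations. Equality holds if some pointwise maximizer has mean 1.

For the penalty, $\mathbb E\,\omega(\ell-\eta)$ is continuous in $\eta$, at least 1 at $\eta=0$, and at most 1 at $\eta=B$. So it equals 1 somewhere in $[0,B]$.

For CVaR, take $\eta\in[0,B]$ with $P(\ell>\eta)\le\alpha\le P(\ell\ge\eta)$. On $\{\ell=\eta\}$ every $w\in[0,1/\alpha]$ is a maximizer. Choose there the constant that makes the mean 1. ∎

### The method

Put $H=\sqrt{2MT}$, $\gamma=R/(GH)$ and $\beta=B/H$. Start from any $x_1\in X$ and $\eta_1=B$. At step $t$, obtain $\ell_t=\ell(x_t;S_t)$ and $g_t=\nabla\ell(x_t;S_t)$, and set

$$w_t=\omega(\ell_t-\eta_t),\qquad x_{t+1}=\Pi_X(x_t-\gamma w_tg_t),\qquad \eta_{t+1}=\big(\eta_t+\beta(w_t-1)\big)_+ .\tag{2}$$

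Output $\bar x$. This is projected stochastic gradient descent on $f$. Unlike [1, Appendix A.3], we do not clip $\eta$ from above.

### The proof

If $T<M$, the claimed bound exceeds $B$ and is trivial. So assume $T\ge M$.

**Step 1: the weights telescope.** Since $\eta_t\ge0$, we have $0\le w_t\le M$, so one step raises $\eta$ by at most $\beta M$. If $\eta_t\ge B$, then $w_t\le1$ and $\eta$ does not rise. Hence $\eta_t\le B+\beta M$ for all $t$, and

$$\beta\sum_{t=1}^T(w_t-1)\le\eta_{T+1}-\eta_1\le\beta M .$$

Thus $\sum_tw_t\le T+M\le2T$. Since $w^2\le Mw$ and $(w-1)^2\le(M-1)w+1$ on $[0,M]$,

$$\sum_tw_t^2\le H^2\qquad\text{and}\qquad\sum_t(w_t-1)^2\le H^2 .\tag{3}$$

**Step 2: regret.** Let $x\in X$ and $\eta\in[0,B]$. The weight $w_t$ attains the maximum defining $f(x_t,\eta_t;S_t)$, and it is a candidate in the maximum defining $f(x,\eta;S_t)$. By convexity of $\ell$,

$$f(x_t,\eta_t;S_t)-f(x,\eta;S_t)\le\langle w_tg_t,x_t-x\rangle+(1-w_t)(\eta_t-\eta).$$

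Sum over $t$ and apply Fact 1 to each term, using (3). On every sample path, and for all such $x$ and $\eta$,

$$\frac1T\sum_{t=1}^Tf(x_t,\eta_t;S_t)\le\frac1T\sum_{t=1}^Tf(x,\eta;S_t)+(GR+B)\sqrt{\frac{2M}T}.\tag{4}$$

**Step 3: expectations.** Let $x$ minimize $L$, and let $\eta$ give equality in Fact 2. The average on the right of (4) then has mean $\min_XL$. Since $S_t$ is independent of $(x_t,\eta_t)$, Fact 2 shows that the left side has mean at least $\frac1T\sum_t\mathbb EL(x_t)\ge\mathbb EL(\bar x)$. This proves Theorem A. ∎

## 3. The theorem for the MLMC estimator

This section is needed only to obtain (1) for the particular method of [1].

Fix $x$ and a batch $S_1,\dots,S_k$. Let $L(x;S_1^k)$ be the objective with $P$ replaced by the empirical distribution of the batch. The proof of Fact 2 gives optimal weights $w_i=\theta(\ell(x;S_i))\in[0,M]$ with average 1. The *rule* $\theta$ depends only on the empirical distribution of the losses, and has the form

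$$\theta(u)=\Big(1+\frac{u-\eta}\lambda\Big)_+\qquad\text{or}\qquad\theta(u)=M\mathbf 1\{u>\eta\}+c\,\mathbf 1\{u=\eta\},\quad c\in[0,M].$$

In particular, tied losses receive equal weights. The vector $\hat g(S_1^k)=\frac1k\sum_iw_i\nabla\ell(x;S_i)$ is a subgradient of $L(\cdot\,;S_1^k)$ at $x$, and its norm is at most $G$.

Let $n=2^mn_0$ with integers $m,n_0\ge1$. Draw $J\in\{1,\dots,m\}$ with probabilities $q_j=2^{-j}$ for $j<m$ and $q_m=2^{1-m}$. The estimator of [1] uses $2^Jn_0$ samples and is

$$\tilde g=\hat g(S_1^{n_0})+\frac{D_{2^Jn_0}}{q_J},\qquad D_k=\hat g(S_1^k)-\frac{\hat g(S_1^{k/2})+\hat g(S_{k/2+1}^k)}2 .$$

**Theorem B.** Let $\Gamma^2=2G^2(1+Mm/n_0)$. For CVaR and the χ² penalty, run $T$ projected gradient steps with the estimator $\tilde g$ and step size $R/(\Gamma\sqrt T)$. The average iterate has error at most

$$B\sqrt{2M/n}+\Gamma R/\sqrt T .$$

With probability at least $1-1/n$, the number of oracle calls is at most

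$$n_0(m+1)T+\sqrt{6n_0nT\log n}+n\log n .$$

To recover [1, Theorem 2], take $n\asymp MB^2/\epsilon^2$ and $1\le n_0\lesssim M\log n$, as there. Every $T\gtrsim M(GR)^2\log n/(n_0\epsilon^2)$ then gives error at most $\epsilon$, and the smallest such $T$ gives (1). (The statement in [1] has $\log^2n$ in $T$, but one logarithm suffices. It also prints $m$ where its proof has $m+1$.)

*Proof.* **Bias.** Put $L_n(x)=\mathbb EL(x;S_1^n)$. We claim that

$$L_n(x)\le L(x)\le L_n(x)+B\sqrt{2M/n}.\tag{5}$$

For the first inequality, apply Fact 2 to the batch with the $\eta$ that is optimal for $P$, and take expectations.

The second is trivial if $n<M$. Otherwise apply (4) with $T=n$ on the one-point domain $\{x\}$, where the term $GR$ is absent. Since (4) holds for all $\eta\in[0,B]$ at once, we may use the $\eta$ that is optimal for the batch. The right side becomes $L(x;S_1^n)+B\sqrt{2M/n}$, and the left side has mean at least $L(x)$.

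**Second moment.** Let $w$ be the weights of a batch of even size $k$, and let $w'$ list the weights of its two halves. Any two rules for the same objective are pointwise ordered, so $w_i-w_i'$ has constant sign on each half. (This observation is from [1].) Since $w'$ sums to $k/2$ on each half and $w$ sums to $k$,

$$\|D_k\|\le\frac Gk\sum_{i\le k}|w_i-w_i'|=\frac Gk\Big|\sum_{i\le k/2}(w_i-w_{i+k/2})\Big| .$$

Swapping $S_i$ with $S_{i+k/2}$ preserves the law of the batch, negates the $i$th summand on the right, and fixes the others. The summands are therefore orthogonal. As $0\le w_i\le M$,

$$\mathbb E\|D_k\|^2\le\frac{G^2}{k^2}\,\mathbb E\sum_{i\le k}w_i^2\le\frac{G^2M}k,\qquad\text{so}\qquad\mathbb E\|\tilde g\|^2\le2G^2+2\sum_{j=1}^m\frac{G^2M}{q_j2^jn_0}\le\Gamma^2 .$$

**Error.** The means of the $D_k$ telescope, so $\mathbb E\tilde g=\mathbb E\hat g(S_1^n)$, which is a subgradient of $L_n$. Taking expectations in Fact 1 with $H=\Gamma\sqrt T$ gives $\mathbb EL_n(\bar x)\le\min_XL_n+\Gamma R/\sqrt T$. Now use (5).

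**Cost.** The batch sizes $K_t=2^{J_t}n_0$ are independent, lie in $[0,n]$, and satisfy $\mathbb EK_t=n_0(m+1)$ and $\mathbb EK_t^2\le3n_0n$. Bernstein's inequality [14, Theorem 2.10] says that independent variables in $[0,n]$ with $\sum_t\mathbb EK_t^2\le\sigma^2$ satisfy

$$\Pr\Big(\sum_t(K_t-\mathbb EK_t)>\sqrt{2\sigma^2u}+nu\Big)\le e^{-u}\qquad(u>0).$$

Take $\sigma^2=3n_0nT$ and $u=\log n$. ∎

The bias and second-moment bounds concern one fixed $x$, and they are unchanged if a constant is added to $\ell(x;\cdot)$. So Theorem B also covers the variant mentioned in [1] in which $B$ bounds only the differences $\ell(x;s)-\ell(x;s')$.

## 4. Proof of Theorem C

In Section 2, the multiplier $\eta$ of the constraint $\mathbb EW=1$ controlled $\sum_tw_t$. We now use the multiplier $\lambda$ of the χ² constraint to control $\sum_t(w_t-1)^2$.

### Duality

For $z=(x,\eta,\lambda)\in Z=X\times[0,B]\times(0,\infty)$, define

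$$h(z;s)=\max_{w\ge0}\Big\{w\,\ell(x;s)+\eta(1-w)+\lambda\big(\rho-\tfrac12(w-1)^2\big)\Big\},\qquad\Phi(z)=\mathbb Eh(z;S).$$

Each $h(\cdot\,;s)$ is a maximum of convex functions, so $\Phi$ is convex. We use the standard identity

$$L(x)=\inf_{\eta\in[0,B],\ \lambda>0}\Phi(x,\eta,\lambda).\tag{6}$$

The inequality "$\le$" follows by putting $w=W(s)$. For the converse, let $\varphi(r)$ be the value of $L(x)$ when the radius is $r\ge0$. This function is finite, concave and nondecreasing, so it has a supergradient $\lambda_0\ge0$ at $\rho$. For $\lambda>\lambda_0$, Fact 2 for the penalty gives

$$\min_{\eta\in[0,B]}\Phi(x,\eta,\lambda)\le\lambda\rho+\sup_{r\ge0}\{\varphi(r)-\lambda_0r\}=L(x)+(\lambda-\lambda_0)\rho .$$

Letting $\lambda\downarrow\lambda_0$ proves (6).

### The method

We keep a budget $A_t$. Each step adds 1 to it and charges it for the divergence of the current weight. The multiplier is high when the budget is low.

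Start from any $x_1\in X$, with $\eta_1=B$ and $A_1=1$. With $\ell_t$ and $g_t$ as before, set

$$\begin{gathered}
p_t=\frac{\sqrt t}{A_t},\qquad\lambda_t=\frac{Bp_t}{\sqrt\rho},\qquad w_t=\Big(1+\frac{\ell_t-\eta_t}{\lambda_t}\Big)_+,\qquad y_t=\frac{(w_t-1)^2}{2\rho},\\
x_{t+1}=\Pi_X(x_t-\gamma w_tg_t),\qquad\eta_{t+1}=\Pi_{[0,B]}\big(\eta_t+\beta(w_t-1)\big),\qquad A_{t+1}=A_t+1-y_t .
\end{gathered}\tag{7}$$

Here $\gamma=R/\big(G(1+\sqrt{2\rho})\sqrt T\big)$ and $\beta=B/\sqrt{2\rho T}$. Output $\bar x$. Since $p_t$ minimizes $pA_t-\sqrt t\log p$, its update is dual averaging [15] with a logarithmic barrier.

Whenever $A_t>0$ we have $|w_t-1|\le B/\lambda_t$, and hence $y_t\le A_t^2/(2t)$. The induction in part (i) below therefore also shows that (7) is well defined.

**Lemma.** Let $A_1=1$ and $A_{t+1}=A_t+1-y_t$, where $0\le y_t\le A_t^2/(2t)$. Put $p_t=\sqrt t/A_t$.

(i) For all $t$, $\sqrt t\le A_t\le t$. Hence $0<p_t\le1$ and $\sum_{s\le t}y_s\le t$.

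(ii) For every $\mu>0$,
$$\sum_{t=1}^T(p_t-\mu)(1-y_t)\le\mu+\sqrt T\,\Big(3+\frac{\bar p}\mu\Big).$$

*Proof.* (i) The upper bound is clear. The map $a\mapsto a-a^2/(2t)$ increases on $[0,t]$. So $A_t\ge\sqrt t$ implies $A_{t+1}\ge\sqrt t+\frac12\ge\sqrt{t+1}$. Finally, $\sum_{s\le t}y_s=t+1-A_{t+1}\le t$.

(ii) Put $\delta_t=(1-y_t)/A_t$, so that $1+\delta_t=A_{t+1}/A_t$. By (i) and the bound on $y_t$,

$$\delta_t\ge-\frac{A_t}{2t}\ge-\frac12,\qquad\delta_t^2\le\frac{1+y_t^2}{A_t^2}\le\frac{1+y_t/2}t .$$

Summation by parts and (i) give $\sum_ty_t/\sqrt t\le\sum_t1/\sqrt t\le2\sqrt T$. Hence $\sum_t\sqrt t\,\delta_t^2\le3\sqrt T$.

We have $\delta\le\log(1+\delta)+\delta^2$ for $\delta\ge-\frac12$. With $c_t=\sqrt t-\sqrt{t-1}$, this gives

$$\sum_tp_t(1-y_t)=\sum_t\sqrt t\,\delta_t\le3\sqrt T+\sum_t\sqrt t\log\frac{A_{t+1}}{A_t}=3\sqrt T+\sum_tc_t\log\frac{A_{T+1}}{A_t}.\tag{8}$$

Factor the last ratio as

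$$\frac{A_{T+1}}{A_t}=\frac{\mu A_{T+1}}{\sqrt T}\cdot\frac{p_t\sqrt t}{\mu\sqrt T}\cdot\frac Tt ,$$

and apply $\log u\le u-1$ to the first two factors. The coefficients satisfy

$$\sum_tc_t=\sqrt T,\qquad c_t\sqrt t\le1,\qquad\sum_tc_t\log\frac Tt\le\int_0^T\log\frac Tu\,\frac{du}{2\sqrt u}=2\sqrt T .$$

So the last sum in (8) is at most

$$(\mu A_{T+1}-\sqrt T)+\Big(\frac{\sqrt T\,\bar p}\mu-\sqrt T\Big)+2\sqrt T=\mu A_{T+1}+\frac{\sqrt T\,\bar p}\mu .$$

Substituting $A_{T+1}=1+\sum_t(1-y_t)$ proves (ii). ∎

### The proof

By part (i), $\sum_t(w_t-1)^2\le2\rho T$. The triangle inequality in $\mathbb R^T$ then gives $\sum_tw_t^2\le(1+\sqrt{2\rho})^2T$.

Write $z_t=(x_t,\eta_t,\lambda_t)$, and fix a deterministic $z=(x,\eta,B\mu/\sqrt\rho)\in Z$. Exactly as in Step 2 of Section 2,

$$\sum_t\big[h(z_t;S_t)-h(z;S_t)\big]\le(1+\sqrt{2\rho})\,GR\sqrt T+B\sqrt{2\rho T}+B\sqrt\rho\sum_t(p_t-\mu)(1-y_t).$$

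Let $\mu_0=\frac12\mathbb E\bar p\in(0,\frac12]$, and suppose $\mu\ge\mu_0$. Since $\sum_t(1-y_t)\ge0$, replacing $\mu$ by $\mu_0$ can only increase the last sum. By part (ii), that sum therefore has mean at most $\frac12+5\sqrt T\le5.5\sqrt T$.

Put $V=\frac1T\sum_t\mathbb E\Phi(z_t)$. This is finite because $1/\sqrt t\le p_t\le1$. Taking expectations and using $\sqrt2+5.5<7$, we obtain

$$V\le\Phi(z)+\Delta,\qquad\Delta=\frac{(1+\sqrt{2\rho})\,GR+7\sqrt\rho\,B}{\sqrt T},\tag{9}$$

for every deterministic $z\in Z$ whose last coordinate is at least $\frac12\mathbb E\bar\lambda$.

To remove this restriction, we move the comparison point toward the iterates, a device also used in last-iterate analyses [16]. For any $z^*\in Z$, the midpoint $z=\frac12(z^*+\mathbb E\bar z)$ is allowed in (9). By Jensen's inequality, $\Phi(\mathbb E\bar z)\le V$. Convexity then gives

$$V\le\tfrac12\Phi(z^*)+\tfrac12V+\Delta,\qquad\text{that is,}\qquad V\le\Phi(z^*)+2\Delta .$$

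By (6), $\inf_Z\Phi=\min_XL$ and $V\ge\frac1T\sum_t\mathbb EL(x_t)\ge\mathbb EL(\bar x)$. So the error is at most $2\Delta$, which proves Theorem C. ∎

## References

1. D. Levy, Y. Carmon, J. C. Duchi and A. Sidford. Large-scale methods for distributionally robust optimization. NeurIPS 2020; arXiv:2010.05893.
2. J. Blanchet and P. Glynn. Unbiased Monte Carlo for optimization and functions of expectations via multi-level randomization. Winter Simulation Conference, 2015.
3. Y. Carmon, A. Jambulapati, L. O'Carroll and A. Sidford. Extracting dual solutions via primal optimizers. arXiv:2412.02949.
4. T. Soma and Y. Yoshida. Statistical learning with conditional value at risk. arXiv:2002.05826.
5. S. Y. Meng and R. M. Gower. A model-based method for minimizing CVaR and beyond. arXiv:2305.17498.
6. J. C. Duchi and H. Namkoong. Learning models with uniform performance via distributionally robust optimization. *Annals of Statistics* 49, 2021.
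7. R. T. Rockafellar and S. Uryasev. Optimization of conditional value-at-risk. *Journal of Risk* 2, 2000.
8. A. Ben-Tal and M. Teboulle. An old-new concept of convex risk measures: the optimized certainty equivalent. *Mathematical Finance* 17, 2007.
9. I. Gibbs and E. Candès. Adaptive conformal inference under distribution shift. NeurIPS 2021.
10. A. N. Angelopoulos, M. I. Jordan and R. J. Tibshirani. Gradient equilibrium in online learning: theory and applications. arXiv:2501.08330.
11. S. Balseiro, H. Lu and V. Mirrokni. The best of many worlds: dual mirror descent for online allocation problems. arXiv:2011.10124.
12. *Adversarially robust control of conditional value-at-risk via Rockafellar–Uryasev conformal inference.* arXiv:2606.00320, 2026.
13. M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.
14. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
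15. Y. Nesterov. Primal-dual subgradient methods for convex problems. *Mathematical Programming* 120, 2009.
16. M. Zamani and F. Glineur. Exact convergence rate of the last iterate in subgradient methods. arXiv:2307.11134.
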